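\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{On the Erd\H{o}s--Lov\'asz problem for random lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HH$ consist of $m$ random lines of a projective plane of order $r-1$. A problem going back to Erd\H{o}s and Lov\'asz asks:
\[
\mbox{\emph{for what $m$ are $r$ points likely to be needed to meet all lines of $\HH$?}}
\]
Kahn proved their conjecture that $O(r\log r)$ lines suffice. We show that, in every plane, there is a sharp threshold at
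\[
m=\frac{r\log (er)}{\log (e/(e-1))}+o(r)\approx 2.18\, r\log r,
\]
and that above it the only smallest sets meeting all lines of $\HH$ are themselves lines.
\end{abstract}

\section{Introduction}

A \emph{cover} of a family $\HH$ of sets is a set meeting each of its members, and $\tau(\HH)$ is the least size of a cover. If $\HH$ is an intersecting family of $r$-sets, then every member is a cover, so $\tau(\HH)\le r$. Equality holds for the lines of a projective plane of order $r-1$, and there the lines are the only covers of size $r$. In their search for examples with few members, Erd\H{o}s and Lov\'asz \cite{EL} were led to a sparse random version of this fact.

Throughout, $\Pi$ is an arbitrary projective plane of order $r-1$, with point set $V$. It has $n=r^2-r+1$ points and $n$ lines. We let $\HH$ consist of lines $L_1,\ldots,L_m$ of $\Pi$, chosen uniformly and independently. An event holds \emph{almost surely} (a.s.) if its probability tends to 1 as $r\to\infty$, along any sequence of planes.

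\begin{question}\label{Q}
For which $m$ is $\tau(\HH)=r$ a.s.?
\end{question}

It was shown in \cite{EL} that $O(r^{3/2}\log r)$ lines are enough. The conjecture made there, that $Ar\log r$ lines are enough for some constant $A$, was proved by Kahn \cite{K92}. He later found intersecting families with $\tau=r$ and only $O(r)$ members \cite{K94}, but that construction does not bear on Question~\ref{Q}. We know of no improvement of \cite{K92}. The constant obtained there is about 22, and the survey \cite{K97} suggests that the truth may be 3. (These two figures are quoted from memory and play no role below.)

Our main result answers Question~\ref{Q} to within $o(r)$ lines. Set
\[
c^*=\frac1{\log(e/(e-1))}=2.1801\ldots,\qquad m^*=c^*r\log(er).
\]

\begin{thm}\label{T1}
Fix $\eps>0$.

{\rm (a)} If $m\ge m^*+\eps r$, then a.s. $\tau(\HH)=r$ and every cover of size $r$ is a line.

{\rm (b)} If $m\le m^*-\eps r$, then a.s. $\tau(\HH)<r$.
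\end{thm}

\noindent
(The same holds for $m$ distinct random lines, since near the threshold the $L_i$ a.s. include only $o(r)$ repetitions.)

To see where $m^*$ comes from, note that a set $X\subseteq V$ is a cover with probability $(1-u(X))^m$, where $u(X)$ is the fraction of the lines of $\Pi$ that miss $X$. If the points of a $k$-set $X$ blocked lines independently, we would have $u(X)\approx e^{-k/r}$. We think of such an $X$ as ``generic.'' Put
\[
\lambda(a)=\log\frac1{1-e^{-a}},\qquad m_k=\frac{k\log(en/k)}{\lambda(k/r)}.
\]
Then $m_k$ is roughly the point at which the expected number of generic covers of size $k$ drops below 1, and $m_r=m^*+O(1)$. Theorem~\ref{T1} is the case $k=r$ of the next statement, because any cover with fewer than $r$ points extends to a cover of size $r$ that is not a line.

\begin{thm}\label{T2}
Fix $\eps>0$ and let $3r/4\le k\le r$.

{\rm (a)} If $m\ge m_k+\eps r$, then a.s. $\HH$ has no cover of size $k$ that is not a line.

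{\rm (b)} If $m\le m_k-\eps r$, then a.s. $\tau(\HH)<k$.
\end{thm}

\noindent
In particular, if $m\sim cr\log r$ with $1.18\le c\le c^*$, then $\tau(\HH)/r$ tends in probability to the solution $a$ of $a=c\lambda(a)$. We do not treat smaller $k$; the second moment argument for (b) needs $k/r>\log 2$.

The more visible obstruction is of a different kind. If a point $x$ lies on no $L_i$, then $\ell\sm\{x\}$ is a cover for every line $\ell$ through $x$. Such points disappear at about $2r\log r$, which is before $m^*$. Yet the \emph{expected} number of covers of the form $\ell\sm\{x\}$ is about $r^3e^{-m/r}$, which stays large until about $3r\log r$. So a union bound over all sets cannot prove Theorem~\ref{T1}(a). We must also deal with everything between the two extremes (parts of Baer subplanes, for instance), in a plane about which we know nothing.

\medskip
Our plan is taken from the work of Hamm and Kahn \cite{HK} on the Erd\H{o}s--Ko--Rado property of random hypergraphs. They compare cliques that are close to a star directly with that star. For the other cliques they justify an ``independent'' estimate, by exposing members one at a time and keeping account of the exceptional steps. A second moment argument for generic cliques then shows that the resulting condition is necessary. Here lines take the place of stars, and $e^{-k/r}$ is the independent estimate.

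The main addition is Lemma~\ref{decouple}, which provides such an estimate for a random set with a completely arbitrary distribution. Its starting point is the ``pinning'' or ``correlation rounding'' lemma of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. Jain, Koehler and Risteski \cite{JKR} used that lemma for mean-field bounds on partition functions; see also \cite{CD}. Pinning controls only pairs of points. Because two points determine a line, this turns out to control whole lines. We also borrow the idea of approximating a set from a small sample of it, familiar from the container method \cite{KW,BMS,ST}, and Frieze's device \cite{Frieze} of strengthening a weak second moment bound by concentration.

\medskip
Section~\ref{Main} derives Theorem~\ref{T2}(a) from three lemmas. After the preliminaries of Sections~\ref{Prelim} and~\ref{Gen}, these are proved in Sections~\ref{P1}--\ref{P3}. Section~\ref{Nec} proves Theorem~\ref{T2}(b).

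\medskip\noindent
{\bf Usage.} Logarithms are natural, and $r$ is assumed large. We use $x,y$ for points and $\ell$ for lines. For $w:V\to\mathbb R$ we write $w(\ell)=\sum_{x\in\ell}w_x$. When $k$ is under discussion, $a=k/r$ and $\lambda=\lambda(a)$. We always take
\[
\eta=\log^{-6}r.
\]
Since adding lines can only destroy covers, we may take $m$ to be the extreme value allowed in each of our statements.

\section{Main points}\label{Main}

We sort potential covers by the number of lines of $\Pi$ that they miss. Set $u_0=10^{-24}$ (any small enough constant would do).

\begin{lemma}\label{LA}
If $m\ge 2.17\,r\log r$, then a.s. every cover of size $r$ that misses at most $r^{1.45}$ lines of $\Pi$ is a line.
\end{lemma}

\begin{lemma}\label{LB}
If $j$ is an integer with $r^{0.45}\le j\le 2u_0r$, then at most $r^{2.12j}$ of the $r$-subsets of $V$ miss at most $jr$ lines of $\Pi$.
\end{lemma}

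\begin{lemma}\label{LC}
Fix $\eps>0$ and $u_1\in(0,1/4)$. If $3r/4\le k\le r$ and $m\ge m_k+\eps r$, then
\[
\Phi:=\sum\{(1-u(X))^m:\ |X|=k,\ u(X)\ge u_1\}\le e^{-\Omega(r)}.
\]
\end{lemma}

\noindent
Only Lemma~\ref{LC} uses the precise value of $m_k$.

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Passing to a subsequence, we may assume that $k/r$ converges. If the limit is less than 1, then every $k$-set has $u(X)\ge 1-kr/n=\Omega(1)$, and Lemma~\ref{LC} finishes the proof.

Suppose the limit is 1, so that $m\ge 2.17\,r\log r$. Lemma~\ref{LC} excludes covers of size $k$ with $u(X)\ge u_0$. Any other cover of size $k$ that is not a line extends to a cover $X$ of size $r$ that is not a line and has $u(X)<u_0$. By Lemma~\ref{LA} we need only consider those $X$ that miss more than $r^{1.45}$ lines.

For such an $X$, the integer $j=\lceil u(X)n/r\rceil$ is in the range of Lemma~\ref{LB}. The probability that $X$ is a cover is at most $\exp[-m(j-1)r/n]\le r^{-2.17(j-1)}$. So the expected number of these covers is at most
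\[
\sum_{j\ge r^{0.45}}r^{2.12j-2.17(j-1)}=o(1).\qedhere
\]
\end{proof}

\section{Incidences and large deviations}\label{Prelim}

For any $w:V\to\mathbb R$ we have $\sum_\ell w(\ell)^2=(r-1)\sum w_x^2+(\sum w_x)^2$. Since $r(r-1)\le n\le r^2$, a uniformly chosen line $\ell$ satisfies
\begin{equation}\label{var}
\E\, w(\ell)=\frac rn\sum_x w_x,\qquad {\rm Var}\, w(\ell)\le\frac1r\sum_x w_x^2 .
\end{equation}

\begin{prop}\label{inc}
Let $\U$ be a set of $un$ lines.

{\rm (a)} At most $r/\eta^2$ points lie on fewer than $(u-\eta)r$ members of $\U$.

{\rm (b)} If each of $t$ points lies on at least $d$ members of $\U$, then at least $td-t^2/2$ members of $\U$ contain one of these points.
\end{prop}

\begin{proof}
By \eqref{var} in the dual plane, the number of members of $\U$ through a uniform point has mean $ur$ and variance at most $r$. Chebyshev's inequality gives (a). Part (b) is inclusion-exclusion, since two points share only one line.
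\end{proof}

We use the following standard bounds.

\begin{thm}\label{conc}
Suppose that either

{\rm (i)} $F$ is a function of $t$ independent random variables, and changing one of them changes $F$ by at most 1; or

{\rm (ii)} $A_1,\ldots,A_t$ are disjoint subsets of a finite set, $X$ is a uniform $k$-subset of that set, and $F$ is the number of $A_i$ that meet $X$.

Then for $s\ge0$, each of $\Pr(F\ge\E F+s)$ and $\Pr(F\le \E F-s)$ is at most $\exp[-2s^2/t]$.
\end{thm}

\noindent
Case (i) is in \cite{McD}. In case (ii) the events $\{X\cap A_i\neq\emptyset\}$ are negatively associated, so the Chernoff--Hoeffding bounds apply; see \cite{DR} or \cite[Section 3]{HK}. We also recall that a binomial variable $F$ with mean $\nu$ satisfies
\begin{equation}\label{tail}
\Pr(F\le z)\le e^{-\nu}(e\nu/z)^z\qquad(0<z\le\nu).
\end{equation}

\section{Generics}\label{Gen}

Let $k\le r$. Call a $k$-set $X$ \emph{generic} if every $x\notin X$ lies on between $(e^{-a}-\eta)r$ and $(e^{-a}+\eta)r$ lines that miss $X$. Summing over $x$ shows that a generic $X$ has
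\begin{equation}\label{ugen}
|u(X)-e^{-a}|\le2\eta .
\end{equation}

\begin{prop}\label{most}
A uniformly chosen $k$-set $X$ is a.s. generic.
\end{prop}

\begin{proof}
Fix $x$ and condition on $x\notin X$. The $r$ sets $\ell\sm\{x\}$ with $x\in\ell$ are disjoint, and each misses $X$ with probability $e^{-a}+O(1/r)$. By Theorem~\ref{conc}(ii), the requirement at $x$ fails with probability at most $2\exp[-\eta^2r/2]=o(1/n)$.
\end{proof}

The next bound has a much smaller failure probability. It is our simplest instance of exposing points one at a time.

\begin{prop}\label{expose}
Fix $X\subseteq V$ and let $Y$ be a uniform $k$-set. There is a random integer $I\in[0,k]$, defined jointly with $Y$, such that
\[
u(X\cup Y)\le u(X)e^{-a+I/r}+2\eta
\quad\mbox{and}\quad
\Pr(I\ge i)\le \frac{(2/\eta^2)^i}{i!}\ \ \mbox{for all $i$.}
\]
\end{prop}

\begin{proof}
Expose the points $y_1,\ldots,y_k$ of $Y$ in random order. Let $\U_t$ be the set of lines missing $X\cup\{y_1,\ldots,y_t\}$, and let $v_t=|\U_t|/n$. Call step $t$ \emph{exceptional} if $y_t$ lies on fewer than $(v_{t-1}-\eta)r$ members of $\U_{t-1}$, and let $I$ be the number of exceptional steps.

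By Proposition~\ref{inc}(a), a step is exceptional with probability at most $2/(\eta^2r)$, whatever happened earlier. So $\Pr(I\ge i)\le\binom ki(2/(\eta^2r))^i$, which gives the second assertion. We always have $v_t\le v_{t-1}$, and at an unexceptional step $v_t\le(1-1/r)v_{t-1}+\eta r/n$. This gives the first assertion.
\end{proof}

\section{Proof of Lemma \ref{LA}}\label{P1}

Let $X$ be any $r$-set, let $\U$ be the set of lines missing $X$, and put $n_\ell=|X\cap\ell|$. Since $\sum n_\ell=r^2$,
\begin{equation}\label{excess}
\sum_{\ell\notin\U}(n_\ell-1)=|\U|+r-1 .
\end{equation}

We first show, by a count in the style of Bruen \cite{Bruen}, that if $|\U|\le r^{1.45}$ then $X$ is close to a line. Let $\ell_0$ maximize $n_\ell$, and write $n_{\ell_0}=r-s$. By \eqref{excess},
\[
r(r-1)=\sum_\ell n_\ell(n_\ell-1)\le(r-s)(|\U|+r-1),
\]
so $r-s\ge r^{0.55}/2$. There are $s(r-1)$ lines other than $\ell_0$ through the points of $\ell_0\sm X$, and at most $s^2$ of them meet $X$. Hence $s(r-1-s)\le|\U|$, so one of $s$ and $r-1-s$ is at most $3r^{0.45}$. It follows that
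\[
s\le 3r^{0.45}.
\]

Now take $m=\lceil2.17\,r\log r\rceil$. By \eqref{tail}, a given point lies on at most $0.02\log r$ of the $L_i$ with probability at most $r^{-2.05}$. So a.s. there is no such point. Also, a.s. no line occurs three times among the $L_i$, since $n(m/n)^3=o(1)$. Assume both of these events.

Suppose that $X$ as above is a cover and $s\ge1$. Put $P=\ell_0\sm X$ and $Y=X\sm\ell_0$, which are disjoint $s$-sets. Every $L_i\ne\ell_0$ that meets $P$ must also meet $Y$, and it meets $P$ only once. So at least $t:=\lceil0.01s\log r\rceil$ of the $L_i$ join $P$ to $Y$. The probability that this happens for some pair of disjoint $s$-sets is at most
\[
n^{2s}\binom mt\Big(\frac{s^2}n\Big)^t\le n^{2s}\big(O(s/r)\big)^t\le r^{4s-t/2}.
\]
The sum of these bounds over $1\le s\le3r^{0.45}$ is $o(1)$.\qed

\section{Proof of Lemma \ref{LB}}\label{P2}

Set $\sigma=10^{-3}$ and $\theta_0=10^{-8}$. For $A\subseteq V$ and $x\in V$, let $f_A(x)$ be the number of lines through $x$ that meet $A\sm\{x\}$. Notice that
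\begin{equation}\label{lip}
|f_A(x)-f_{A'}(x)|\le|A\triangle A'| .
\end{equation}

Let $X$ be an $r$-set missing at most $jr$ lines, and write $f=f_X$. A \emph{secant} is a line containing at least two points of $X$. By \eqref{excess} there are at most $(j+1)r$ secants, and
\begin{equation}\label{sumf}
\sum_{x\in X}f(x)=\sum_{\ell\ {\rm secant}}n_\ell\le2(j+1)r .
\end{equation}
We will see that $f$ is usually small on $X$ and close to $r$ off $X$. A short sample then determines $f$ approximately, and $f$ determines $X$ up to $O(j)$ points.

\begin{prop}\label{few}
For $\theta\in[\theta_0,1]$, each of the sets
\[
\{x\in X: f(x)\ge\theta r\}\quad\mbox{and}\quad\{x\notin X:f(x)\le(1-\theta)r\}
\]
has size at most $(1+\sigma)j/\theta$.
\end{prop}

\begin{proof}
A point of the first set lies on at least $\theta r$ secants. A point of the second lies on at least $\theta r$ lines missing $X$. Suppose one of the sets contains $t=\lceil(1+\sigma)j/\theta\rceil$ points. As $j\le 2u_0r$, we have $t\le\sigma\theta r/2$. By Proposition~\ref{inc}(b), the number of lines of the corresponding kind is at least $(1-\sigma/4)t\theta r>(j+1)r$, a contradiction.
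\end{proof}

\begin{prop}\label{approx}
Let $t=\lceil\sigma j\rceil$. There is a family of at most $n^t$ sets, depending only on $\Pi$ and $j$, that contains for each $X$ as above a set $K$ with $|K\triangle X|\le2\sigma r$.
\end{prop}

\begin{proof}
For $y_1,\ldots,y_t\in V$, put $T=\{y_1,\ldots,y_t\}$ and
\[
K=\{x\in V:f_T(x)\le(1-5\theta_0)t\}.
\]
These sets $K$ form our family. Given $X$, choose the $y_i$ uniformly and independently from $X$. Since $t\ge\sigma r^{0.45}$, Theorem~\ref{conc}(i) shows that some outcome satisfies
\[
|f_T(x)-\E f_T(x)|\le\theta_0t\quad\mbox{for all $x\in V$.}
\]
Fix such an outcome, and let $M=\lceil3j/\sigma\rceil$.

If $x\in X$ and $f(x)\le M$, then concavity of $p\mapsto1-(1-p)^t$ gives
\[
\E f_T(x)\le M\big(1-(1-1/M)^t\big)\le t-\tbinom t2/M+\tbinom t3/M^2\le(1-10\theta_0)t ,
\]
where we used $t/M\sim\sigma^2/3$. So $x\in K$. By \eqref{sumf} it follows that $|X\sm K|\le2(j+1)r/M\le\sigma r$.

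If $x\notin X$ and $f(x)>(1-\theta_0)r$, then
\[
\E f_T(x)\ge f(x)\big(1-(1-1/r)^t\big)\ge(1-\theta_0)(1-t/r)\,t\ge(1-2\theta_0)t .
\]
So $x\notin K$. By Proposition~\ref{few} it follows that $|K\sm X|\le2j/\theta_0\le\sigma r$.
\end{proof}

It remains to count the sets $X$ that correspond to a given $K$. Partition $V$ into
\[
V_0=\{x:f_K(x)\le3\sigma r\},\qquad V_2=\{x:f_K(x)\ge(1-3\sigma)r\}
\]
and the remainder $V_1$. By \eqref{lip} we have $f\le5\sigma r$ on $V_0$, $\sigma r<f<(1-\sigma)r$ on $V_1$, and $f\ge(1-5\sigma)r$ on $V_2$. Proposition~\ref{few} now gives $|V_1|=O(j)$ and
\[
|V_0\sm X|,\ |V_2\cap X|\ \le\ j':=\frac{1+\sigma}{1-5\sigma}\,j<1.007j .
\]
In particular $|V_0|\le2r$. The set $X$ is determined by $K$, $V_1\cap X$, $V_0\sm X$ and $V_2\cap X$. So the number of possibilities for $X$ is at most
\[
n^t\,2^{O(j)}\Big(\frac{2er}{j'}\Big)^{j'}\Big(\frac{en}{j'}\Big)^{j'}
\le r^{2t}e^{O(j)}\Big(\frac{r^3}{j^2}\Big)^{1.007j}.
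\]
Since $r^3/j^2\le r^{2.1}$ and $0.002+2.1\cdot1.007<2.12$, the lemma follows.\qed

\section{Proof of Lemma \ref{LC}}\label{P3}

For $\mu:V\to[0,1]$ set
\[
u(\mu)=\frac1n\sum_\ell\prod_{x\in\ell}(1-\mu_x).
\]
This is the value of $\E\, u(X)$ when the points belong to $X$ independently, with probabilities $\mu_x$. The next lemma says that, once a few points of $X$ are known, this independent estimate is essentially a lower bound, however $X$ is distributed.

\begin{lemma}\label{decouple}
Let $X$ be a random $k$-subset of $V$ with any distribution, where $3r/4\le k\le r$. There is an integer $t\le2r/\log^2r$ with the following property. If $S$ is a uniform $t$-subset of $X$ and $\mu_x=\Pr(x\in X\mid S)$, then
\[
\E\big(u(\mu)-\E[u(X)\mid S]\big)^+=O(\log^{-2}r).
\]
The implied constant is absolute.
\end{lemma}

We first deduce Lemma~\ref{LC}. Take $m=\lceil m_k+\eps r\rceil$ and assume $\Phi>0$. Choose $X$ from the $k$-sets with $u(X)\ge u_1$, each with probability $(1-u(X))^m/\Phi$. Writing $H$ for entropy, we have
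\[
\log\Phi=H(X)+m\,\E\log(1-u(X)).
\]
Let $S$ and $\mu$ be as in Lemma~\ref{decouple}, and put $\bar u=\E[u(X)\mid S]$. Then $\sum\mu_x=k$, $\bar u\ge u_1$, and $H(S)\le t\log n=o(r)$. The binary entropy of $z$ is at most $z\log(e/z)$. So subadditivity of entropy and Jensen's inequality give
\begin{equation}\label{gibbs}
\log\Phi\le o(r)+\E\Big[\sum_x\mu_x\log(e/\mu_x)+m\log(1-\bar u)\Big].
\end{equation}

Fix a value of $S$. Call $x$ \emph{light} if $\mu_x\le\eta$, and \emph{heavy} otherwise. Let $\mu'$ and $\mu''$ be the parts of $\mu$ supported on the light and heavy points, and define $\alpha\in[0,a]$ by $\sum\mu'_x=\alpha r$. We bound both terms in \eqref{gibbs} in terms of $\alpha$.

\medskip\noindent
\emph{Entropy.} The function $z\log(en/z)$ has derivative at least $\log(n/k)$ on $(0,k]$. So, by concavity, the light points contribute at most
\[
\alpha r\log\frac{en}{\alpha r}\le k\log\frac{en}k-(k-\alpha r)\log\frac nk .
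\]
The heavy points contribute at most $(k-\alpha r)\log(e/\eta)$. Since $k\log(en/k)=\lambda m_k$ and $\log(1/\eta)=o(\log r)$, we get
\begin{equation}\label{ent}
\sum_x\mu_x\log(e/\mu_x)\le\lambda m_k\big[1-(1-o(1))(1-\alpha/a)\big],
\end{equation}
where the $o(1)$ does not depend on $S$.

\medskip\noindent
\emph{Missed lines.} Let $\ell$ be a uniform line. By \eqref{var}, $\mu'(\ell)$ has mean $\alpha+O(1/r)$ and variance at most $\eta$. Also $\prod_{x\in\ell}(1-\mu'_x)\ge\exp[-(1+\eta)\mu'(\ell)]$. Therefore
\[
\E_\ell\Big(e^{-\alpha}-\prod_{x\in\ell}(1-\mu'_x)\Big)^+=O(\sqrt\eta\,).
\]
For the heavy points we use only
\[
\E_\ell\prod_{x\in\ell}(1-\mu''_x)\ge1-\E_\ell\,\mu''(\ell)=1-a+\alpha-O(1/r).
\]
Together these give
\begin{equation}\label{umu}
u(\mu)\ge(1-a+\alpha)e^{-\alpha}-O(\sqrt\eta\,).
\end{equation}
(The main term is what one gets from $(a-\alpha)r$ collinear points and $\alpha r$ generic ones.)

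\medskip\noindent
\emph{Comparison.} Put
\[
v(\alpha)=\max\{u_1,(1-a+\alpha)e^{-\alpha}\},\qquad F(\alpha)=-\log(1-v(\alpha)).
\]
We claim that there is a $\kappa>0$, depending only on $u_1$, such that
\begin{equation}\label{chord}
F(\alpha)\ge\lambda\big[1-(1-\kappa)(1-\alpha/a)\big]\qquad(0\le\alpha\le a).
\end{equation}
To see this, consider
\[
F_0(\alpha)=-\log\big(1-(1-a+\alpha)e^{-\alpha}\big)=\alpha-\log(e^\alpha-1+a-\alpha).
\]
Its derivative is $(a-\alpha)/(e^\alpha-1+a-\alpha)$, which is nonnegative and strictly decreasing on $[0,a]$. So $F_0$ is increasing and strictly concave, with $F_0(0)=-\log a\ge0$ and $F_0(a)=\lambda$.

Let $\alpha_0=u_1a/2$. Then $F_0(\alpha_0)>\lambda\alpha_0/a$. Hence the chord of $F_0$ over $[\alpha_0,a]$ has slope at most $(1-\kappa)\lambda/a$ for some $\kappa\in(0,u_1/2]$. By compactness, one $\kappa$ works for all $a\in[3/4,1]$. Since $F\ge F_0$, this proves \eqref{chord} on $[\alpha_0,a]$. For $\alpha<\alpha_0$ the right side of \eqref{chord} is at most $\lambda u_1\le u_1\le F(\alpha)$. This proves the claim.

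By \eqref{ent} and \eqref{chord}, the sum over $x$ in \eqref{gibbs} is at most $m_kF(\alpha)$. Next, $v(\alpha)\le\max\{u_1,e^{-a}\}\le1/2$. Using $\bar u\ge u_1$ and \eqref{umu}, we get
\[
\log(1-\bar u)\le-F(\alpha)+2(v(\alpha)-\bar u)^+
\le-F(\alpha)+2(u(\mu)-\bar u)^++O(\sqrt\eta\,).
\]
Since $m=O(r\log r)$, Lemma~\ref{decouple} and \eqref{gibbs} now yield
\[
\log\Phi\le o(r)-(m-m_k)\,\E F(\alpha)\le-\eps u_1r+o(r).
\]
This proves Lemma~\ref{LC}, given Lemma~\ref{decouple}.\qed

\begin{proof}[Proof of Lemma~\ref{decouple}]
Set
\[
\delta=\log^{-2}r,\qquad B=\lceil2\log\log r\rceil,\qquad J=8B+1 .
\]
We will often use that $(J/\delta)^{O(J)}=r^{o(1)}$. All estimates below are uniform in the distribution of $X$.

For $R\subseteq V$ let $\mu_y(R)=\Pr(y\in X\mid R\subseteq X)$. (If the condition has probability zero, set this to 0; such terms will always have weight zero.) Expose the points of $X$ in uniformly random order, and let $S_s$ be the set of the first $s$. Given the first $s$ points, $X$ has its original law conditioned on $S_s\subseteq X$. Thus $\mu_y(S_s)$ is a martingale in $s$, and the next point is a given $x\notin S_s$ with probability $\mu_x(S_s)/(k-s)$.

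\medskip\noindent
\emph{Choice of $t$.} Let
\[
\Psi_s=\E\sum_y\mu_y(S_s)\log\frac1{\mu_y(S_s)},\qquad
D_s=\E\sum_y\Big(\sqrt{\mu_y(S_{s+1})}-\sqrt{\mu_y(S_s)}\Big)^2 .
\]
The martingale property and the inequality $b\log(b/c)-b+c\ge(\sqrt b-\sqrt c)^2$ give $D_s\le\Psi_s-\Psi_{s+1}$. Since $0\le\Psi_s\le k\log(n/k)$, it follows that $\sum_sD_s\le k\log(n/k)$. By averaging there is an integer $t\in[\delta k,2\delta k]$ with
\begin{equation}\label{pin}
\sum_{h<J}D_{t+h}\le r^{o(1)} .
\end{equation}
Take $S=S_t$ and $\mu=\mu(S)$. For $T$ disjoint from $S$ put $\pi_S(T)=\Pr(T\subseteq X\mid S)$. Then
\begin{equation}\label{chain}
\pi_S(T\cup\{y\})=\pi_S(T)\,\mu_y(S\cup T)\qquad(y\notin S\cup T).
\end{equation}
We also have $\Pr(S_s=R)=\Pr(R\subseteq X)/\binom ks$ for each $s$-set $R$, and $\binom k{t+h}\le\delta^{-h}\binom kt$. So for disjoint sets $R$ and $T$ of sizes $t$ and $h$,
\begin{equation}\label{change}
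\Pr(S=R)\,\pi_R(T)\le\delta^{-h}\Pr(S_{t+h}=R\cup T).
\end{equation}

\medskip\noindent
\emph{Unstable sets.} For a set $R$, a line $\ell$ and $x\in\ell\sm R$, let
\[
\theta_\ell(R,x)=\sum_{y\in\ell\sm\{x\}}\Big(\sqrt{\mu_y(R\cup\{x\})}-\sqrt{\mu_y(R)}\Big)^2 .
\]
Each pair $x\neq y$ lies on only one line, so
\begin{equation}\label{pairs}
\sum_\ell\E\sum_{x\in\ell\sm S_s}\mu_x(S_s)\,\theta_\ell(S_s,x)\le kD_s .
\end{equation}

From now on $\ell$ is a uniform line, independent of everything else. When $S\cap\ell=\emptyset$, call $T\subseteq\ell$ \emph{unstable} if $1\le|T|\le J$ and some $x\in T$ has
\[
\theta_\ell\big(S\cup(T\sm\{x\}),x\big)>r^{-1/2}.
\]
Let $\B$ be the event that $S\cap\ell=\emptyset$ and $X$ contains an unstable set. By the union bound and \eqref{chain},
\[
\Pr(\B)\le\frac{r^{1/2}}n\sum_\ell\sum_{R,T}\Pr(S=R)\,\pi_R(T)\sum_{x\in\ell\sm T}\mu_x(R\cup T)\,\theta_\ell(R\cup T,x).
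\]
Here $R$ runs over the $t$-sets disjoint from $\ell$, and $T$ over the subsets of $\ell$ of size less than $J$. For a given $\ell$, the union $R\cup T$ determines both $R$ and $T$. So \eqref{change}, \eqref{pairs} and \eqref{pin} give
\begin{equation}\label{PB}
\Pr(\B)\le r^{1/2}\,\delta^{-J}\,\frac kn\sum_{h<J}D_{t+h}\le r^{-1/2+o(1)} .
\end{equation}

We also need a crude moment bound for $W=|X\cap\ell|$. Given $X$ and $\ell$, the probability that $S$ misses $\ell$ is at most $(1-t/k)^W\le e^{-\delta W}$. Hence
\begin{equation}\label{mom}
\E\big[{\bf 1}_{\{S\cap\ell=\emptyset\}}(W+B)^{2J}\big]\le\max_{w\ge0}e^{-\delta w}(w+B)^{2J}\le r^{o(1)} .
\end{equation}

\medskip\noindent
\emph{Exposing points of $\ell$.} Let $\G$ be the event that $S\cap\ell=\emptyset$ and $\mu(\ell)\le B$. It is determined by $(S,\ell)$. On $\G$ define
\begin{align*}
\Delta_j&=\sum_{T\subseteq\ell,\,|T|=j}\Big|\pi_S(T)-\prod_{x\in T}\mu_x\Big|,\\
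\Gamma_j&=\sum_{T\subseteq\ell,\,|T|=j}\pi_S(T)\sum_{y\in\ell\sm T}|\mu_y(S\cup T)-\mu_y| .
\end{align*}
Then $\Delta_0=0$. A $(j+1)$-set can be written as $T\cup\{y\}$ in $j+1$ ways, so \eqref{chain} gives
\begin{equation}\label{rec}
(j+1)\Delta_{j+1}\le B\Delta_j+\Gamma_j .
\end{equation}

We bound $\Gamma_j$ for $j<J$. Suppose first that $\pi_S(T)>0$ and $T$ has no unstable subset. Add the points of $T$ to $S$ one at a time. Each addition moves the vector $(\sqrt{\mu_y(\cdot)}:y\in\ell\sm T)$ by at most $r^{-1/4}$ in Euclidean norm, and this vector starts with norm at most $\sqrt B$. By the Cauchy--Schwarz inequality,
\[
\sum_{y\in\ell\sm T}|\mu_y(S\cup T)-\mu_y|\le Jr^{-1/4}\big(2\sqrt B+Jr^{-1/4}\big)\le r^{-1/4+o(1)} .
\]
If instead $T$ has an unstable subset, then $T\subseteq X$ implies $\B$. So the term of $\Gamma_j$ indexed by $T$ is at most
\[
\pi_S(T)\Big(\sum_{y\in\ell\sm T}\mu_y(S\cup T)+B\Big)\le\E\big[{\bf 1}_\B{\bf 1}_{\{T\subseteq X\}}(W+B)\mid S,\ell\big].
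\]
Summing over $T$, we obtain
\[
\Gamma_j\le\E\big[(r^{-1/4+o(1)}+{\bf 1}_\B)(W+B)^J\mid S,\ell\big].
\]
By \eqref{PB}, \eqref{mom} and Cauchy--Schwarz, $\E[{\bf 1}_\G\Gamma_j]\le r^{-1/4+o(1)}$. Since $B^J=r^{o(1)}$, iterating \eqref{rec} gives
\begin{equation}\label{Delta}
\E\Big[{\bf 1}_\G\sum_{j\le J}\Delta_j\Big]\le r^{-1/4+o(1)} .
\end{equation}

Finally, apply the Bonferroni inequalities both to the conditional law of $X\cap\ell$ and to the product measure with marginals $\mu_x$. Since $J$ is odd, on $\G$ they give
\[
\prod_{x\in\ell}(1-\mu_x)-\Pr(X\cap\ell=\emptyset\mid S,\ell)\le\sum_{j\le J}\Delta_j+\frac{B^J}{J!},
\]
and $B^J/J!\le(e/8)^J\le e^{-B}$. Off $\G$ the product is itself at most $e^{-B}$, because $\mu_x=1$ for $x\in S$. Now average over $\ell$ and $S$, using \eqref{Delta} and $e^{-B}\le\log^{-2}r$.
\end{proof}

\section{Necessity}\label{Nec}

We now prove Theorem~\ref{T2}(b). The second moment method gives the following weak form.

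\begin{lemma}\label{second}
Fix $\eps>0$. If $0.74r\le k\le r$, $m\le m_k-\eps r$ and $m\sim m_k$, then
\[
\Pr(\tau(\HH)\le k)\ge\exp[-O(r/\log^5r)] .
\]
\end{lemma}

This is enough. Given $k$ as in the theorem, take $m=\lfloor m_k-\eps r\rfloor$ and $k'=k-\lceil r/\log^{3/2}r\rceil$. The derivative of $m_k$ with respect to $k$ is $O(\log r)$, so $m_{k'}=m_k-o(r)$. Thus Lemma~\ref{second} applies to $k'$, with $\eps/2$ in place of $\eps$. Changing one $L_i$ changes $\tau(\HH)$ by at most 1. So the lower tail in Theorem~\ref{conc}(i) forces
\[
\E\,\tau(\HH)\le k'+O\Big(\sqrt{mr/\log^5r}\Big)=k'+O(r/\log^2r).
\]
The upper tail then shows that a.s. $\tau(\HH)\le k'+O(r/\log^2r)<k$.

\begin{proof}[Proof of Lemma~\ref{second}]
Let $Z$ be the number of generic $k$-sets that are covers. By Proposition~\ref{most} and \eqref{ugen},
\[
\E Z\ge\tfrac12\tbinom nk\exp[-\lambda m-O(\eta m)] .
\]
Two sets $X$ and $Y$ are both covers with probability $(1-u(X)-u(Y)+u(X\cup Y))^m$. Put
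\[
\rho(X,Y)=\log\frac{1-2e^{-a}+u(X\cup Y)}{(1-e^{-a})^2}.
\]
Since $a\ge0.74>\log2$, the quantity $1-2e^{-a}$ is positive and bounded away from zero. So errors of $O(\eta)$ in the values of $u$ change the logarithm by $O(\eta)$, and
\begin{equation}\label{ratio}
\frac{\E Z^2}{(\E Z)^2}\le e^{O(\eta m)}\max_{X\ {\rm generic}}\E_Y\,e^{m\rho(X,Y)},
\end{equation}
where $Y$ is a uniform $k$-set. As $\eta m=O(r/\log^5r)$ and $\Pr(Z>0)\ge(\E Z)^2/\E Z^2$, it suffices to show that the maximum in \eqref{ratio} is at most $e^{O(\eta m)}$.

For $0\le\beta\le a$ let
\[
\varphi(\beta)=\log\frac{1-2e^{-a}+e^{-2a+\beta}}{(1-e^{-a})^2}.
\]
This function is increasing and strictly convex, with $\varphi(0)=0$ and $\varphi(a)=\lambda$. In particular $\varphi'(a)>\lambda/a$. By compactness we may choose first $\kappa\in(0,1/8)$ and then $\gamma>0$ so that, for all $a\in[0.74,1]$,
\begin{align}
(1-2\kappa)\varphi'(a-\kappa)&\ge(1+2\kappa)\lambda/a,\label{top}\\
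\varphi(\beta)&\le(1-2\gamma)\lambda\beta/a\qquad(0\le\beta\le a-\kappa/2).\label{bottom}
\end{align}
Note also that $\lambda m\sim k\log r$.

Fix a generic $X$. We have two bounds on $\rho=\rho(X,Y)$. First, with $I$ as in Proposition~\ref{expose},
\begin{equation}\label{rho1}
\rho\le\varphi(I/r)+O(\eta).
\end{equation}
Second, suppose that $Y\sm X$ contains $s\le\kappa r$ points. Each of them lies on at least $(e^{-a}-\eta)r$ lines missing $X$. So Proposition~\ref{inc}(b) gives
\[
u(X\cup Y)\le e^{-a}\big(1-(1-2\kappa)s/r\big)+O(\eta),
\]
and therefore
\begin{equation}\label{rho2}
\rho\le\varphi\big(a-(1-2\kappa)s/r\big)+O(\eta).
\end{equation}

If $|Y\sm X|>\kappa r$, we use \eqref{rho2} with $s=\lfloor\kappa r\rfloor$, together with \eqref{rho1} and \eqref{bottom}. These give
\[
m\rho\le m\,\varphi\big(\min\{I/r,\,a-\kappa/2\}\big)+O(\eta m)\le(1-\gamma)I\log r+O(\eta m).
\]
By Proposition~\ref{expose}, such $Y$ contribute to $\E_Ye^{m\rho}$ at most
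\[
e^{O(\eta m)}\sum_{i\ge0}\frac{(2r^{1-\gamma}/\eta^2)^i}{i!}=e^{O(\eta m)} .
\]

If $|Y\sm X|=s\le\kappa r$, then \eqref{rho2}, convexity and \eqref{top} give
\[
m\rho\le\lambda m-(1+\kappa)s\log r+O(\eta m).
\]
There are at most $(kn)^s/(s!)^2$ such sets $Y$. So they contribute in total at most
\[
\frac{e^{\lambda m+O(\eta m)}}{\binom nk}\sum_{s\ge0}\frac{(r^{2-\kappa})^s}{(s!)^2}
\le\frac{\exp[\lambda m+O(\eta m)+2r^{1-\kappa/2}]}{\binom nk}.
\]
This is $o(1)$, because $\lambda m\le k\log(en/k)-\eps\lambda r$, while $\log\binom nk\ge k\log(en/k)-O(\log r)$.
\end{proof}

\end{document}
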